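\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\MEE}[1]{\ensuremath{\mathsf{MEE}(#1)}}
\newcommand{\Sig}{\ensuremath{\Sigma_2^p}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PT}{\ensuremath{\mathrm{P}}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\title{Minimization for Generalized CNF Formulas:\\ A Trichotomy and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $\Gamma$ of Boolean relations, $\MEE\Gamma$ asks whether a given $\Gamma$-formula has an equivalent $\Gamma$-formula with at most $k$ clauses. We prove that this problem is \Sig-complete under many-one reductions for every $\Gamma$ that is not Schaefer. This completes the classification of irreducible languages begun by Hemaspaandra and Schnoor: each leads to a problem that is in \PT, \NP-complete, or \Sig-complete. We also prove their \NP-completeness result for Horn languages without assuming irreducibility. Finally, we show that the trichotomy does not extend to all languages. If $\PT\neq\NP$, then $\MEE\Gamma$ is \NP-intermediate for some finite $\Gamma$, and it is undecidable whether a given language has a polynomial-time minimization problem.
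\end{abstract}

\section{Introduction}

Finding a smallest formula equivalent to a given one is a standard problem of the second level of the polynomial hierarchy. Umans proved it \Sig-complete for CNF formulas of unbounded width~\cite{Uma01}. For unrestricted formulas, Buchfuhrer and Umans obtained completeness under Turing reductions~\cite{BU11}, and a many-one reduction was recently presented by Jaakkola~\cite{Jaa26}. For pure Horn 3-CNF formulas, the problem is \NP-complete~\cite{BCK13} and hard to approximate~\cite{BG14}.

Hemaspaandra and Schnoor~\cite{HS11} studied minimization in Schaefer's framework~\cite{Sch78}, where the permitted clauses come from a fixed finite language $\Gamma$. Their main classification theorem concerns \emph{irreducible} languages, whose relations are not conjunctions of relations of smaller arity. For such $\Gamma$, the problem $\MEE\Gamma$ is in \PT\ in the affine, bijunctive and IHSB cases, and \NP-complete in the other Horn and dual Horn cases. For the remaining languages, which are not Schaefer, they show coNP-hardness once the unary relations $x$ and $\overline x$ are added to $\Gamma$.

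They leave open whether the unary relations are needed, whether any of the last cases is \Sig-complete, and what happens without irreducibility. The \Sig-completeness results above do not answer this, since they do not concern a finite language. We know of no later published classification.

We obtain three results.
\begin{enumerate}
\item $\MEE\Gamma$ is \Sig-complete for \emph{every} non-Schaefer language. Neither irreducibility nor unary relations are needed, and the optimum is \Sig-hard to approximate within some constant factor (Theorem~\ref{thm:sigma}).
\item $\MEE\Gamma$ is \NP-complete for \emph{every} Horn language that is not IHSB$-$, and dually (Theorem~\ref{thm:horn}).
\item The natural conjecture that $\MEE\Gamma$ is always in \PT, \NP-complete or \Sig-complete is false unless $\PT=\NP$. Under the same assumption, the polynomial-time cases have no decidable description (Theorem~\ref{thm:intermediate}).
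\end{enumerate}

The main difficulty in the first result comes from languages such as 1-in-3. Their formulas are systems of linear equations, so the optimum of a satisfiable formula is known up to a constant factor. A reduction must therefore count clauses almost exactly, although $\Gamma$ may contain arbitrary relations that pack several conditions into one clause. We define a measure of how much one clause can express, and build nearly the whole formula from a relation that maximizes it.

\section{Minimization in the CNF Framework}

A \emph{constraint language} $\Gamma$ is a finite set of non-empty Boolean relations, and $r$ always denotes its largest arity. A \emph{$\Gamma$-clause} applies a relation of $\Gamma$ to variables, possibly with repetitions. A \emph{$\Gamma$-formula} $\varphi$ is a conjunction of such clauses, $|\varphi|$ is their number, and $\opt(\varphi)$ is the least $|\psi|$ over all $\Gamma$-formulas $\psi\equiv\varphi$. We may assume that $\psi$ uses only variables of $\varphi$, since any other variable can be replaced with one of these.

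\medskip
\begin{tabular}{ll}
\textit{Problem:} & $\MEE\Gamma$\\
\textit{Input:} & A $\Gamma$-formula $\varphi$ and a number $k$\\
\textit{Question:} & Is $\opt(\varphi)\le k$?
\end{tabular}
\medskip

A language is \emph{affine}, \emph{bijunctive}, or \emph{Horn} if its relations are expressed by linear systems over $\mathrm{GF}(2)$, 2-CNFs, or Horn CNFs, respectively. It is \emph{IHSB$-$} if they are expressed by literals, implications $x\to y$, and negative clauses. Exchanging $0$ and $1$ gives \emph{dual Horn} and \emph{IHSB$+$}. A language is \emph{Schaefer} if it is affine, bijunctive, Horn or dual Horn. The problem $\MEE\Gamma$ is always in \Sig. For Schaefer languages it is in \NP, because equivalence is then in \PT~\cite{BHRV02}.

A \emph{polymorphism} of $\Gamma$ is a Boolean function that, applied coordinatewise, preserves all its relations. We use two classical results.
\begin{itemize}
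\item A non-empty relation preserved by all polymorphisms of $\Gamma$ is a projection of a conjunction of $\Gamma$-clauses and equalities~\cite{Gei68}.
\item If $\Gamma$ is not Schaefer, each polymorphism depends on at most one argument. If $\Gamma$ is Horn but not IHSB$-$, each polymorphism is a constant or a conjunction of arguments~\cite{Pos41,CKZ08}.
\end{itemize}
A \emph{gadget} for a relation is a $\Gamma$-formula that has the relation as a projection. Each use of a gadget has its own auxiliary variables. If no two columns of the relation coincide, the first result yields a gadget, since the equalities can be removed by merging variables.

\subsection{Rectangular Relations}

A \emph{constraint} is an arbitrary relation on a set of variables, its \emph{scope}. A \emph{substitution} replaces each variable with a constant, a variable, or a negated variable. We identify bit vectors with sets of positions and write $[m]=\{1,\dots,m\}$.

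\paragraph{Definition} A relation $P$ is \emph{rectangular} if $a,\ a\oplus D,\ a\oplus E\in P$ implies $a\oplus D\oplus E\in P$ whenever $D$ and $E$ are disjoint.

\medskip
This is invariance under the basic partial Maltsev operation, which is known from work on kernelization~\cite{LW17,CJP20}.

\begin{lemma}\label{lem:rect}
\begin{enumerate}
\item Affine relations are rectangular. Both classes are closed under conjunction and substitution.
\item In a rectangular relation, each position is irrelevant or is determined by the others.
\item A rectangular relation is affine if it has arity at most $2$ or is closed under $\wedge$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the definition, as flipping disjoint sets of variables after a substitution flips disjoint sets of positions.

For part 2, let $a,a\oplus\{i\},b\in P$, where we may assume $a_i=b_i$. Taking $D=\{i\}$ and $E=a\oplus b$ gives $b\oplus\{i\}\in P$.

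For part 3, a non-affine binary relation has three tuples and is not rectangular. Now let $P$ be closed under $\wedge$, with least tuple $o$. Let $a,b\in P$, $D=a\setminus b$ and $E=b\setminus a$. Rectangularity at $a\wedge b$ gives $o\oplus D,\ o\oplus E\in P$. Rectangularity at $o$ then gives $o\oplus a\oplus b\in P$.
\end{proof}

\section{Hardness Results}

\subsection{\NP-completeness Results}

We begin with Horn languages. Here a large multiplicative gap makes it irrelevant how conditions are packed into clauses. The amplification by the variables $q_j$ below is taken from~\cite{BDMT10,BG14}.

\begin{theorem}\label{thm:horn}
If $\Gamma$ is Horn but not IHSB$-$, then $\MEE\Gamma$ is \NP-complete, and $\opt$ is \NP-hard to approximate within every constant factor.
\end{theorem}

\begin{proof}
Some $R\in\Gamma$ has a prime implicate $x_1\wedge\dots\wedge x_k\to y$ with $k\ge2$. We claim that $R$ contains a chain $a_1\le a_2\le a_3$ with $a_1\oplus a_2\oplus a_3\notin R$. Let $o$ be its least tuple, $b$ its least tuple with $x_1=1$, $b'$ its least tuple with $x_2=\dots=x_k=1$, and $c$ a tuple with all $x_i=1$. By primality, these exist and $b,b'$ have $y=0$. Hence $b\vee b'\notin R$. If the claim failed, $R$ would contain $d=o\oplus b\oplus c$ and $d'=o\oplus b'\oplus c$, and therefore $o\oplus(d\wedge d')\oplus c=b\vee b'$.

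Let $I(q,s)$ be the $R$-clause with variables $T,s,q$ on the positions $a_1$, $a_2\setminus a_1$, $a_3\setminus a_2$, respectively, and $F$ elsewhere. For $(T,F)=(1,0)$ it expresses $q\to s$. We also have a gadget for $x\wedge y\to z$, and hence for $x\to z$. Fix an assignment to its auxiliary variables for each satisfying triple.

Let $C_1,\dots,C_m$ cover $[n]$, and let $\kappa\geq1$ be the size of a smallest subcover. It is \NP-hard to approximate $\kappa$ within any constant factor~\cite{BGLR93}. Write gadgets for the following conditions, for all $i\in[m]$:
\begin{gather*}
s_l\to e_{i,u}\ \ (u\in C_l),\qquad e_{i,1}\to g_{i,1},\qquad g_{i,u-1}\wedge e_{i,u}\to g_{i,u}\ \ (1<u\le n),\\
g_{i,n}\to s_i,\qquad F\to s_i,\qquad s_i\to T.
\end{gather*}
Let $M$ be the number of clauses so far. We obtain $\varphi$ by adding, for each $j\in[M]$, gadgets for $F\to q_j$ and $q_j\to T$, and all clauses $I(q_j,s_i)$.

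It suffices to keep those $I(q_j,s_i)$ for which $i$ is in a smallest subcover. Indeed, if $(T,F)=(1,0)$, then $q_j$ still implies every $s_i$. Otherwise $T,F$ and all $s_i,q_j$ are equal, so all $I$-clauses have the same value. Thus $\opt(\varphi)=O(M\kappa)$.

Conversely, let $\psi\equiv\varphi$. Give $s_i,e_{i,u},g_{i,u}$ the index $i$, and give an auxiliary variable the at most three indices of its gadget's arguments. Fix $j$, and let $Q_j$ consist of $q_j$ and the auxiliary variables of its two gadgets. Let $Y$ be the set of indices occurring in clauses of $\psi$ that meet $Q_j$.

Suppose that $Y$ is not a cover. Then $\varphi$ has a solution $\alpha$ with $(T,F)=(1,0)$ and all $q$-variables $0$, in which $s_i=e_{i,u}=g_{i,u}=1$ for $i\in Y$ and $s_i=0$ for $i\notin Y$. Let $\beta$ be the solution in which $T$, $q_j$ and all $s_i,e_{i,u},g_{i,u}$ are $1$, while $F$ and the other $q$-variables are $0$. Use $\beta$ on $Q_j$ and $\alpha$ elsewhere. On each clause of $\psi$, this assignment agrees with $\alpha$ or with $\beta$, so it satisfies $\psi$. But it violates $I(q_j,s_i)$ for $i\notin Y$.

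Hence at least $\kappa/(3r)$ clauses meet each $Q_j$, and $|\psi|\ge M\kappa/(3r^2)$.
\end{proof}

\subsection{\Sig-completeness Results: Two Tools}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:sigma}
If $\Gamma$ is not Schaefer, then $\MEE\Gamma$ is \Sig-complete under polynomial-time many-one reductions. For some $\varepsilon=\varepsilon(\Gamma)>0$, it is \Sig-hard to distinguish $\opt(\varphi)\le k$ from $\opt(\varphi)\ge(1+\varepsilon)k$.
\end{theorem}

We reduce from a gap problem in the style of Umans~\cite{Uma99}. We include a proof because we need the gap at constant density. An instance is an upward-closed family $\cF$ of subsets of $[m]$ with $[m]\in\cF$. It is given by a nondeterministic circuit $N$ that accepts the sets \emph{outside} $\cF$. Let $\min\cF$ be the least size of a member.

\begin{lemma}\label{lem:gap}
For every constant $g$ there is a $\theta>0$ such that it is \Sig-hard to distinguish $\min\cF\le\theta m$ from $\min\cF\ge g\theta m$.
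\end{lemma}

\begin{proof}
Consider a sentence $\exists x\forall y\,\Phi(x,y)$. Encode $x$ with a binary linear code $E$ of polynomial length $L$, divisible by $4$, and distance at least $L/4$. A Reed--Solomon code concatenated with a Hadamard code will do. Put $S\subseteq[L]\times\{0,1\}$ into $\cF$ if $|S|\ge5L/4$, or if $S$ contains $\{(i,E(x)_i):i\in[L]\}$ for some $x$ with $\forall y\,\Phi(x,y)$.

If $|S|<5L/4$ and $S$ offers a symbol at every position, it offers both symbols at fewer than $L/4$ positions. So there is at most one candidate $x$, and Gaussian elimination finds it. Non-membership is therefore an \NP\ property. With $m=2L$, we have $\min\cF=m/2$ if the sentence is true, and $\min\cF=5m/8$ otherwise.

For families $\cF$ on $[m]$ and $\cF'$ on $[m']$, consider the sets $S\subseteq[m]\times[m']$ for which $\{i:\text{row $i$ of $S$ is in }\cF'\}\in\cF$. This family has minimum $\min\cF\cdot\min\cF'$. Non-membership is certified by a set $I\notin\cF$ such that no row outside $I$ is in $\cF'$. Taking a product of $c$ copies gives $\theta=2^{-c}$ and the ratio $(5/4)^c$.
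\end{proof}

The second tool imposes an \NP\ condition on a set of variables, which we call \emph{hubs}, in such a way that the auxiliary variables are of no use for minimization. It combines secret sharing of wires, as in~\cite{ISW03}, with a variant of Kilian's randomizing tableaux~\cite{Kil88}. Call a solution \emph{proper} if it has $(T,F)=(1,0)$.

\begin{lemma}\label{lem:hide}
Let $\Gamma$ be non-Schaefer, and let $A\subseteq\{0,1\}^H$ be accepted by a given nondeterministic circuit of size $\sigma\ge|H|\geq1$. In polynomial time we can construct a $\Gamma$-formula $B$ with $O(\sigma)$ clauses, on variables $H\cup\{T,F\}\cup W$, with the following properties.
\begin{enumerate}
\item The restrictions of the proper solutions to $H$ are exactly the elements of $A$. In any other solution, either $(T,F)=(0,1)$ and negation is a polymorphism, or $T,F$ and all hubs have one value $b$ and the constant $b$ is a polymorphism.
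\item There is a map $o\colon W\to H$ such that for every proper solution $\beta$ and every $X\subseteq W$ with $|X|\le r$, there are unary functions $f_v$, $v\in X$, as follows. We have $\beta(v)=f_v(\beta(o(v)))$, and every $h\in A$ extends to a proper solution $\beta'$ with $\beta'(v)=f_v(h(o(v)))$ for all $v\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a non-empty relation $P$, let $\widehat P$ be the closure of $\{(1,0,x):x\in P\}$ under the unary polymorphisms. It is preserved by all polymorphisms. If $P$ is disequality, $\widehat P$ has distinct columns and hence a gadget. Then $\widehat P(T,F,x,y)\wedge\widehat P(T,F,y,z)$ is a gadget for $x=z$. Consequently every $\widehat P$ has a gadget. We build $B$ from such gadgets, all with the same $T,F$, so that every hub occurs in one of them. This gives the statement on improper solutions. In proper solutions, we can thus impose any fixed relations.

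Write $A$ as a projection of a 3-CNF of size $O(\sigma)$ in which each hub occurs only in two clauses, which equate it with a non-hub variable. Replace every non-hub variable with the XOR of $D=r+1$ new variables, its \emph{shares}. Expand each resulting condition into one disjunction per falsifying assignment. Each disjunction $\ell_1\vee\dots\vee\ell_k$ then has $k\le3D$, contains at most one hub, and contains all shares of some variable.

Fix a prime $p>3D$. We represent each disjunction by its own \emph{tableau} of equations over $\mathrm{GF}(p)$:
\[
z^0_j=\ell_j,\qquad z^i_j=\lambda^iz^{i-1}_j+\rho^i_j-\rho^i_{j-1}\quad(1\le i\le D),\qquad z^D=(1,0,\dots,0).
\]
Here $\lambda^i\ne0$, and the \emph{column} $j$ is taken modulo $k$. The middle equations with superscript $i$ form \emph{level} $i$. Each scalar equation is imposed by one gadget on binary encodings. A level multiplies the row sum by $\lambda^i$, and it can map any row with non-zero sum to any other such row. So the tableau is solvable exactly if the disjunction is true. This proves part~1.

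For part 2, let $o$ map the variables of a tableau with a hub to that hub, and let $o$ be arbitrary otherwise. For each non-share variable in $X$, choose an equation in whose gadget it occurs. Call these equations and their columns \emph{touched}. A share is touched if it is in $X$ or is the input of a touched column. At most $r$ shares are touched.

A solution of a tableau can be adapted to any other satisfying input that agrees on the touched columns, without changing the variables of the touched gadgets. To see this, pick a level $i$ with no touched equation. Keep $\lambda$ and $\rho$ on the other levels, and keep the rows $i,\dots,D$. Recompute the rows $0,\dots,i-1$, which leaves their touched columns unchanged. Finally, choose $\lambda^i$ and $\rho^i$ so that they connect rows $i-1$ and $i$.

For each tableau with a hub and each bit $b$, choose a solution in which the hub is $b$ and the touched shares are as in $\beta$. One exists, because an untouched share can make the disjunction true. If $b$ is the value of the hub in $\beta$, choose $\beta$ itself. Let $f_v(b)$ be the value of $v$ in this solution. For shares and for tableaux without a hub, let $f_v$ be the constant $\beta(v)$.

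Given $h\in A$, extend it to a solution of the 3-CNF. Share its values so that the touched shares are as in $\beta$, which is possible as $D>r$. Adapting the chosen solution of each tableau gives $\beta'$.
\end{proof}

\begin{corollary}\label{cor:elim}
Let $\chi$ be a formula with no variable in $W$, and let $B\wedge\chi\equiv\bigwedge_iK_i$ for constraints $K_i$ with at most $r$ variables. Then there are constraints $K_i^*$ without variables from $W\cup\{T,F\}$ such that $\bigwedge_iK_i^*$ and $\chi[T=1,F=0]$ agree on all assignments whose hub part is in $A$. Each $K_i^*$ is a conjunction of substitution instances of $K_i$ and has at most as many variables as $K_i$.
\end{corollary}

\begin{proof}
Let $X$ be the part of the scope of $K_i$ that lies in $W$. For each proper solution $\beta$ of $B$, substitute $1,0$ for $T,F$ and $f_v(o(v))$ for $v\in X$. Let $K_i^*$ be the conjunction of the results. Since $o$ does not depend on $\beta$, the scope does not grow.

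Consider an assignment with hub part $h\in A$. If it satisfies $\chi$, the solutions $\beta'$ show that it satisfies every $K_i^*$. If it satisfies every $K_i^*$, then together with any proper solution $\beta$ extending $h$ it satisfies every $K_i$, and hence $\chi$.
\end{proof}

\subsection{\Sig-completeness Results: Non-Rectangular Languages}

\begin{proposition}\label{prop:nonrect}
Theorem~\ref{thm:sigma} holds if some $R\in\Gamma$ is not rectangular.
\end{proposition}

\begin{proof}
Let $a,a\oplus D,a\oplus E\in R$ and $a\oplus D\oplus E\notin R$, with $D,E$ disjoint. Place $x$ or $x'$ on the positions of $D$, $y$ or $y'$ on those of $E$, and $F$ or $T$ elsewhere, according as $a$ is $0$ or $1$. This clause expresses $\neg(x\wedge y)$ when $(T,F)=(1,0)$ and primed variables are the complements of unprimed ones.

Take $\cF$ from Lemma~\ref{lem:gap} with $g=3r^2$. Use hubs $x_{ij},x'_{ij},y_{ij},y'_{ij}$ for $i\in[m]$ and $j\in[L]$. Let $\chi$ consist of the $mL^2$ clauses for $\neg(x_{ij}\wedge y_{il})$. Let $A$ require that primed hubs are complements, and that
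\[
Z=\Bigl\{i:\ \textstyle\bigvee_jx_{ij}\wedge\bigvee_ly_{il}\text{ is false}\Bigr\}
\]
is $[m]$ or lies outside $\cF$. For $L\ge|N|$, Lemma~\ref{lem:hide} gives $|B|=O(mL)$. We can therefore choose a polynomial $L$ with $|B|\le\theta mL^2$. Let $\varphi=B\wedge\chi$.

For $S\in\cF$, it suffices to keep $B$ and the clauses with $i\in S$. In a proper solution of these, we have $Z\supseteq S$, so $Z\in\cF$ and $Z=[m]$. Solutions with $(T,F)=(0,1)$ are handled by negation. If $T=F$, all clauses of $\chi$ hold by Lemma~\ref{lem:hide}. Hence $\min\cF\le\theta m$ implies $\opt(\varphi)\le2\theta mL^2$.

Now let $\psi\equiv\varphi$, and apply Corollary~\ref{cor:elim} to its clauses. Say that $K^*$ \emph{marks} $(i,j,l)$ if its scope meets both $\{x_{ij},x'_{ij}\}$ and $\{y_{il},y'_{il}\}$. Each $K^*$ marks at most $r^2$ triples. Let $S$ be the set of those $i$ for which all triples are marked.

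Suppose $S\notin\cF$. For each $i\notin S$, choose an unmarked triple and set $x_{ij}=y_{il}=1$. Set all other unprimed hubs to $0$. This gives an element of $A$ that violates $\chi$. Each $K^*$ misses one of the two pairs in every chosen triple, and resetting these pairs gives a solution of $\chi$ in $A$. So every $K^*$ is satisfied, a contradiction. Thus $S\in\cF$, and $\min\cF\ge g\theta m$ implies $|\psi|\ge|S|L^2/r^2\ge3\theta mL^2$.
\end{proof}

\subsection{\Sig-completeness Results: Rectangular Languages}

Now let all relations of the non-Schaefer language $\Gamma$ be rectangular. We replace the single clauses of the previous proof with small formulas called cells. Only one clause of a cell will be optional, so we must show that the other clauses cannot be compressed at all.

\subsubsection{Choosing the Relation}

Let $w$ be least such that every relation in $\Gamma$ is a conjunction of affine constraints and of rectangular constraints with at most $w$ variables. Since $\Gamma$ is not affine, Lemma~\ref{lem:rect} gives $w\ge3$.

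\paragraph{Definition} A constraint is \emph{light} if it is affine, or rectangular with fewer than $w$ variables. It is \emph{heavy} if it is rectangular, has $w$ variables, and is not affine. We write $\mu(P)$ for the least number of heavy constraints in a conjunction of light and heavy constraints, on the variables of $P$, that is equivalent to $P$.

\medskip
Substitution keeps light constraints light and does not increase $\mu$. Choose $\widetilde R\in\Gamma$ with $\tau=\mu(\widetilde R)$ maximal. By the choice of $w$, we have $\tau\ge1$.

Drop the constant positions of $\widetilde R$, and all but one position from each class of equal or opposite positions. Then drop the positions that are now irrelevant, and call the result $R$. It arises from $\widetilde R$ by substitution, and $\widetilde R$ is the conjunction of $R$ with affine constraints. Hence $R$ is rectangular and $\mu(R)=\tau$, so $R$ is not affine. No position of $R$ is constant, no two are equal or opposite, and each is determined by the others.

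\subsubsection{Cells}

A \emph{tree formula} is a conjunction of $R$-clauses, each on distinct variables, whose variable--clause incidence graph is a tree. The $j$-th \emph{branch} of a clause $c$ is the component containing the $j$-th variable of $c$ after $c$ is deleted.

A \emph{cell} is a tree formula with a distinguished clause $s$, the \emph{selector}, and with $k$ distinguished variables, its hubs. A \emph{state} is an assignment to the hubs. It is \emph{good} if, together with the non-selector clauses, it implies $s$. It is \emph{bad} if, together with these clauses, it implies $\neg s$. It is \emph{safe} if it is good and extends to a solution of the cell.

\begin{lemma}\label{lem:cell}
There is a cell with the following properties. The $i$-th variable of $s$ occurs at position $i$ of another clause. If $(b,\dots,b)\in R$, then the all-$b$ state is good. For every clause $c$, there are a state $d$ and a map $e$ from bit vectors $t$ to assignments of the cell such that:
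\begin{enumerate}
\item[(a)] $e(t)$ assigns $t$ to the variables of $c$ and satisfies all other clauses. On the $j$-th branch of $c$, it depends only on $t_j$.
\item[(b)] The state of $e(t)$ is bad if $c=s$ and $t\notin R$. In all other cases it is good.
\item[(c)] The state $d$ is safe, and stays safe when one hub is changed to its value in some $e(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{link} is an $R$-clause in which some variables are hubs and one or two others are \emph{outputs}. It comes with two patterns for its hubs. Under the \emph{rest} pattern, each output can take both values. The \emph{center} pattern, and every pattern at Hamming distance $1$ from it, extends to a tuple of $R$.

\begin{fact}
The following links exist.
\begin{itemize}
\item A \emph{switch}: changing one hub of the rest pattern leaves the clause satisfiable and forces the value of its single output.
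\item An \emph{inverter}: under the rest pattern, its two outputs always differ.
\item For each $b$ with $(b,\dots,b)\in R$, an \emph{anchor}: if all hubs are $b$, its single output is forced to be $b$.
\end{itemize}
\end{fact}

\begin{proof}
\emph{Switch.} Let $P$ be a non-affine projection of $R$ to a minimal set of positions. It satisfies no non-trivial affine equation, since a variable of that equation could otherwise be dropped. Its proper projections are affine, and therefore full. If no two tuples of $P$ were adjacent, every edge of the cube would contain exactly one of them, and $P$ would be a parity relation. So two tuples differ only in some position $y$.

Make $y$ the output and the other positions of $P$ hubs. All hub patterns extend to tuples. Some leave $y$ free and, as $P$ is not full, some force it. Since the cube is connected, two such patterns are adjacent.

\emph{Inverter.} By Lemma~\ref{lem:rect} there are $a,b\in R$ with $a\wedge b\notin R$. Choose them at minimum distance. Suppose that another tuple $c\in R$ agrees with them wherever they agree. Then $a\wedge c\in R$ by minimality. As $(a\wedge c)\wedge b=a\wedge b$, minimality also gives $a\wedge c=a$. Likewise $b\le c$, so $c=a\vee b$. Rectangularity at $c$ now gives $a\wedge b\in R$, a contradiction.

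Take a minimal partial assignment whose extensions in $R$ are exactly $a$ and $b$. Its positions are the hubs, and it is both rest and center pattern. Each single flip extends to a tuple, since otherwise that hub could be dropped. As outputs, take one position from $a\setminus b$ and one from $b\setminus a$.

\emph{Anchor.} Let $o=(b,\dots,b)$ and $R'=R\oplus o$. Then $R'$ contains $\emptyset$ and is closed under disjoint unions. We claim that there are $x\ne x'$ in $R'$ such that $x\oplus x'$ contains no non-empty member of $R'$. The argument follows a standard characterization of binary matroids~\cite[Ch.~9]{Oxl11}.

Assume otherwise. Choose $x,x'\in R'$ with $x\oplus x'\notin R'$, minimizing first $|x\cup x'|$ and then $|x\oplus x'|$. There is a non-empty $D\in R'$ with $D\subsetneq x\oplus x'$. By symmetry, let $D$ miss an element of $x'\setminus x$. Minimality gives first $x\oplus D\in R'$, and then $x\oplus D\oplus x'\in R'$. The disjoint union of the latter with $D$ is $x\oplus x'$, a contradiction.

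Take $x,x'$ as in the claim, and an output $y\in x\oplus x'$. Setting all positions outside $x\oplus x'$ to $b$ forces $y=b$. Let the hubs be a minimal subset of these positions that still does so. By minimality, the all-$b$ pattern is a center. The rest pattern is the common restriction of $o\oplus x$ and $o\oplus x'$.
\end{proof}

In a tree formula with a root variable, the \emph{leaves} are the other variables that occur only once. The leaves determine the root, because each position of $R$ is determined by the others.

\begin{fact}
For every position $i$ there is a \emph{buffer}: a tree formula whose root occurs once, at position $i$, and in which the root and any one leaf take all four pairs of values.
\end{fact}

\begin{proof}
Call a rooted tree \emph{$b$-tolerant} if the root value $b$ is compatible with either value of any one leaf. Choose a position $y$ and a bit $b$ that maximize the number of tuples with $y=b$. If $y=b$ forced another position, the two positions would be equal or opposite. So a single clause rooted at $y$ is $b$-tolerant.

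Next, let the position $z$ maximize the number of tuples with $z=1-b$. By the same argument, $z=1-b$ is compatible with the value $b$ at any one other position. Attaching $b$-tolerant trees to all other positions therefore gives a $(1-b)$-tolerant tree.

Finally, each position $u\ne i$ has a value $a_u$ that is compatible with both values at $i$, because the projection to $\{i,u\}$ has at least three tuples. Attach an $a_u$-tolerant tree at each $u$.
\end{proof}

We now assemble the cell, with fresh variables wherever nothing else is said. A \emph{driver} at a variable $u$ consists of a switch with output $u$, an inverter with outputs $u,u'$, a switch with output $u'$, and the anchors, if any, with output $u$. An \emph{arm} is a buffer with a driver at every leaf. The cell consists of the selector $s=R(y_1,y_2,\dots)$ and four arms at each $y_i$, whose buffers have the root $y_i$ at position $i$.

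If $(b,\dots,b)\in R$ and all hubs are $b$, the anchors force all leaves of buffers, and hence all $y_i$, to be $b$. So this state is good.

A clause whose hubs, if any, are at rest can be satisfied with either value of any one variable that it shares with another clause. Assignments can therefore be extended outwards through all clauses at rest. In particular, a driver at rest allows both values of $u$. By changing one hub we can \emph{set} it to either value, meaning that it stays satisfiable and forces that value. We set an arm to $b$ by setting its drivers according to a fixed solution of the buffer with root value $b$. By the buffer property:
\begin{quote}
$(*)$ If all drivers of an arm but one are at rest, and that one is satisfiable, then the arm allows both root values.
\end{quote}

Fix a clause $c$. Number the arms so that $c$ is the selector or lies in a fourth arm, and fix $t^0\in R$. For a bit vector $t$, define a pattern $\pi(t)$ on the first three arms of each $y_i$:
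\begin{itemize}
\item If $t_i=t^0_i$, arms 1 and 2 are set to $t_i$, and arm 3 is at rest.
\item If $t_i\ne t^0_i$, arms 1 and 2 are at rest, and arm 3 is set to $t_i$.
\end{itemize}
Under $\pi(t)$, these arms are satisfiable and force $y=t$. Let $d$ consist of $\pi(t^0)$, the center pattern on the hubs of $c$ (if any), and the rest patterns elsewhere.

If $c=s$, let $e(t)$ be a solution of the arms with pattern $\pi(t)$ and the fourth arms at rest, chosen separately for each branch.

If $c\ne s$, we choose an assignment for each branch of $c$ and each value of its variable in $c$. In a branch not containing $s$, extend this value outwards with all further hubs at rest. In the branch containing $s$, first extend it in the same way through the arm of $c$. This gives a value to some $y_i$. Choose $t'\in R$ with this $i$-th entry, and continue with $y=t'$, the pattern $\pi(t')$, and the other fourth arms at rest. In both cases (a) and (b) hold.

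For (c), a single change has one of three effects. It flips a hub of $c$, returns one driver of a first or second arm to rest, or sets one driver of a third arm. In $d$ and after any such change, every $y_i$ is forced to $t^0_i$ by its first or second arm. All arms allow this value. For first and second arms this holds because a driver at rest allows both values. For third and fourth arms it follows from $(*)$ and the definition of the center.
\end{proof}

\subsubsection{The Reduction}

\begin{proposition}\label{prop:rect}
Theorem~\ref{thm:sigma} holds if all relations of $\Gamma$ are rectangular.
\end{proposition}

\begin{proof}
Let the cell have $k$ hubs and $p$ non-selector clauses. Take $\cF$ from Lemma~\ref{lem:gap} with $g=3\tau$, and let $\Delta$ be a large constant.

Fix a $k$-partite $k$-uniform hypergraph with parts of size $n=2k(2\Delta k)^5$, with $\Delta n$ edges, and with no cycle of at most six edges. In particular, two edges share at most one vertex. It can be built greedily. While there are fewer than $\Delta n$ edges, more than half of each part has degree below $2\Delta$. Each vertex reaches at most $(2\Delta k)^5$ vertices within five edges. So we can form a new edge from low-degree vertices at pairwise distance more than five.

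A \emph{block} consists of $L$ disjoint copies of this hypergraph. Its vertices are hubs. Each edge carries a copy of the cell, whose $j$-th hub lies in part $j$ and whose other variables are fresh. We use $m$ disjoint blocks, each with $M=L\Delta n$ cells. Let $\chi_R$ be the conjunction of all cells.

To obtain a $\Gamma$-formula $\chi$, replace each non-selector clause with an $\widetilde R$-clause that has fresh \emph{satellite} variables at the dropped positions. A selector borrows its satellites instead. For each $i$, fix another clause with $y_i$ at position $i$, and take from it the satellites that are equal or opposite to position $i$. Take all remaining satellites from the clause fixed for $y_1$. Given these clauses, the new selector is equivalent to the old one. Substituting the appropriate constants and literals for the satellites turns $\chi$ back into $\chi_R$.

A \emph{move} $(\gamma,d,a)$ in a block gives the state $a$ to the cell $\gamma$, and the value $d_j$ to every other hub in part $j$. Every other cell then has the state $d$, or $d$ with one entry replaced by that of $a$. The move is \emph{good} if $a$, $d$, and these $k$ variants of $d$ are good. It is \emph{bad} if $a$ is bad. A hub assignment is in $A$ if there is a set $Z$, equal to $[m]$ or outside $\cF$, such that the blocks in $Z$ are given by good moves and the others by bad moves.

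A nondeterministic circuit can guess a move for each block. Checking the hubs of a block against it takes $O(Ln)$ gates, plus a constant $c(\Delta)$ for describing the hypergraph. Take $L=|N|+c(\Delta)$. Then Lemma~\ref{lem:hide} gives $|B|=O(mLn)=O(mM/\Delta)$, with a constant that depends only on $\Gamma$. Choose $\Delta$ so that $|B|\le\theta mM$, and let $\varphi=B\wedge\chi$.

\begin{fact}\label{fact:upper}
$\opt(\varphi)\le|B|+pmM+M\min\cF$.
\end{fact}

\begin{proof}
Let $S\in\cF$, and delete the selectors of all blocks outside $S$. In a proper solution of what remains, no block in $S$ is given by a bad move. Hence $Z\supseteq S$, so $Z=[m]$. All cells then have good states, and all selectors hold. The case $(T,F)=(0,1)$ follows by negation. If $T=F=b$, then $(b,\dots,b)\in R$ and every cell has the all-$b$ state, which is good.
\end{proof}

For the lower bound, let $\psi\equiv\varphi$. Write each clause of $\psi$ as a conjunction of light constraints and at most $\tau$ heavy ones. Apply Corollary~\ref{cor:elim}, and then substitute for the satellites. By Lemma~\ref{lem:rect}, the result is a conjunction $\Psi$ of light constraints and at most $\tau|\psi|$ heavy constraints. It agrees with $\chi_R$ whenever the hub part is in $A$.

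A cell $\gamma$ and the cells sharing a hub with it form a tree formula $U_\gamma$. Say that a heavy constraint of $\Psi$ \emph{marks} a clause $c$ of $\gamma$ if its $w$ variables lie in $w$ different branches of $c$ in $U_\gamma$.

\begin{fact}\label{fact:once}
No constraint marks two different clauses.
\end{fact}

\begin{proof}
Suppose that it marks $c$ in $\gamma$ and $c'$ in $\gamma'$, and take three of its $w\ge3$ variables. Any two of them are joined by a path in $U_\gamma$ and by a path in $U_{\gamma'}$, each using at most three cells. The incidence graph of any six cells is a forest, so these paths coincide. The three resulting paths have exactly one common vertex, which is both $c$ and $c'$.
\end{proof}

For a clause $c$ of $\gamma$, take $d$ and $e$ from Lemma~\ref{lem:cell}. We extend $e(t)$ to an assignment $E_c(t)$ of the block. Its hubs are given by the move $(\gamma,d,a)$, where $a$ is the state of $e(t)$. By (c), every other cell has a safe state, and we give it a solution that depends only on this state. Then:
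\begin{itemize}
\item $E_c(t)$ satisfies all cells of the block exactly if $t\in R$.
\item Its move is good, unless $c$ is a selector and $t\notin R$, in which case it is bad.
\item Variables in the $j$-th branch of $c$ in $U_\gamma$ depend only on $t_j$, and variables outside $U_\gamma$ are constant.
\end{itemize}
With any constants for the other blocks, $E_c$ is thus a substitution. \emph{It turns every constraint of $\Psi$ that does not mark $c$ into a light constraint on $t$.}

\begin{fact}\label{fact:nonsel}
Every non-selector clause is marked at least $\tau$ times.
\end{fact}

\begin{proof}
Fix solutions with good moves in the other blocks. For every $t$, the hub part of the resulting assignment is in $A$. The substitution $E_c$ therefore turns $\Psi$ into a definition of $R$, which needs $\mu(R)=\tau$ heavy constraints.
\end{proof}

\begin{fact}\label{fact:sel}
The set $S$ of blocks in which all selectors are marked belongs to $\cF$.
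\end{fact}

\begin{proof}
As $\mu(R)\ge1$, some $t^*\notin R$ satisfies all light constraints implied by $R$. Fix solutions with good moves for the blocks in $S$. In each block $i\notin S$, choose an unmarked selector $s_i$ and use $E_{s_i}(t^i)$, where $t^i\in R\cup\{t^*\}$.

All these assignments satisfy $\Psi$, by induction on the number of $i$ with $t^i=t^*$. If there is none, we have a solution of $\chi_R$ with hub part in $A$. Otherwise vary one such $t^i$ and keep the others fixed. Each constraint of $\Psi$ becomes a light constraint on $t^i$. By induction it holds on $R$, so it holds at $t^*$.

Now let all $t^i$ be $t^*$. If $S\notin\cF$, then this assignment violates $\chi_R$ and has its hub part in $A$, with $Z=S$. This is a contradiction.
\end{proof}

Facts~\ref{fact:once}--\ref{fact:sel} give $\tau|\psi|\ge\tau pmM+M\min\cF$. Hence $\min\cF\ge3\tau\theta m$ implies $\opt(\varphi)\ge(p+3\theta)mM$. By Fact~\ref{fact:upper}, $\min\cF\le\theta m$ implies $\opt(\varphi)\le(p+2\theta)mM$.
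\end{proof}

Propositions~\ref{prop:nonrect} and~\ref{prop:rect} prove Theorem~\ref{thm:sigma}. Its factor $1+\varepsilon$ cannot be replaced by every constant unless $\Sig=\PT^{\NP}$. A satisfiable 1-in-3 formula depends on all its $n$ variables and so needs at least $n/3$ clauses, while a basis of its equations has at most $n$. One satisfiability test thus gives a $3$-approximation for this language.

\section{Intermediate Cases: Reducible Languages}

We now show that the remaining languages admit no dichotomy. Call a language \emph{monotone} if its relations are expressed by CNFs without negations. Such languages are IHSB$+$.

\subsection{Minimization and Packing}

We regard a CNF without negations as a family $E$ of sets, and write $\|E\|=\sum_{e\in E}|e|$. Fix finitely many such families $P$, called \emph{patterns}, each with a \emph{bonus} $\beta(P)\in\mathbb N$. A \emph{copy} of $P$ in $E$ is its image under a map of variables that is injective on each set of $P$ and sends distinct sets of $P$ to distinct members of $E$. Let $\beta^*(E)$ be the largest total bonus of copies no two of which share a member of $E$.

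\begin{lemma}\label{lem:pack}
From the patterns and a width bound, one can compute a monotone language $\Gamma$ and positive integers $K,C$ as follows. Every positive clause within the width bound is a $\Gamma$-clause. If $E$ is the family of inclusion-minimal clauses in the CNF of a $\Gamma$-formula $\varphi$, then
\[
\opt(\varphi)=\bigl\lceil(K\|E\|-\beta^*(E))/C\bigr\rceil .
\]
\end{lemma}

\begin{proof}
We may assume that all patterns respect the width bound. Let $K$ exceed all bonuses. A \emph{piece} is a pattern $P$, with cost $K\|P\|-\beta(P)$, or a single clause of width $j$ within the bound, with cost $Kj$. Let $\ell$ be the least common multiple of the costs, and let $C$ be $\ell$ times the number of different costs. Let $\Gamma$ consist of the relations expressed by variable-disjoint conjunctions of pieces of total cost at most $C$.

Pieces of total cost at most $kC$ always fit into $k$ clauses. Indeed, group pieces of equal cost into bundles of cost exactly $\ell$. The leftovers cost less than $C$ in total. Round their cost up to a multiple of $\ell$, which keeps the overall total at most $kC$. Put them into the first clause, and fill up with bundles.

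It remains to find the least total cost of instances of pieces whose conjunction is equivalent to $\varphi$. A best packing, with single clauses for the rest of $E$, costs $K\|E\|-\beta^*(E)$. Conversely, every member of $E$ must occur in some instance, and we assign it to one. If an instance of $P$ is assigned total size $\|P\|$, then it is a copy, and such copies share no members. Every other instance costs at least $K$ times the size assigned to it, by the choice of $K$.
\end{proof}

\subsection{Packing and Computation}

For a deterministic Turing machine $\cM$, let $t(n)\le\infty$ be its running time on $1^n$, and let
\[
\nu(N)=\max\bigl(\{1\}\cup\{n\le N:t(n)\le N\}\bigr).
\]
Let $\mathsf{IS}$ be the independent set problem for simple graphs given with a partition of their edges into three matchings. It is \NP-complete. Indeed, independent set is \NP-complete for maximum degree three~\cite{GJS76}. Subdividing every edge twice raises the optimum by the number of edges, and makes such a partition easy to find.

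\begin{proposition}\label{prop:machine}
From $\cM$ one can compute a monotone language $\Gamma$ such that:
\begin{enumerate}
\item $\MEE\Gamma$ is decidable in polynomial time with a $\mathsf{SAT}$ oracle, where the queries on inputs of length $N$ have length polynomial in $\nu(N)$.
\item Whenever $t(n)<\infty$, instances of $\mathsf{IS}$ with at most $n$ vertices many-one reduce to $\MEE\Gamma$ in time polynomial in $n+t(n)$.
\end{enumerate}
\end{proposition}

The idea is to represent each edge of a graph by a long path that has to traverse a computation table of $\cM$. In every input, these tables then bound the size of the connected components of the graph. Computation tables in grids were used for other non-dichotomy results by Feder and Vardi~\cite{FV98}.

\begin{proof}
We first describe the patterns. Axes are numbered modulo $3$. In a plane perpendicular to axis $i$, we call axis $i+1$ \emph{horizontal} and axis $i+2$ \emph{vertical}.

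\emph{Labels.} A label has three bits $\mathit{low}_i,\mathit{high}_i,\mathit{act}_i$ and a tile for each axis $i$. A pair $(\lambda,\lambda')$ is \emph{compatible along $i$} if:
\begin{itemize}
\item $\mathit{high}_i(\lambda)=\mathit{low}_i(\lambda')=0$ and $\mathit{act}_i(\lambda)\ge\mathit{act}_i(\lambda')$;
\item for $j\ne i$, the bits with index $j$ agree and the $j$-th tiles match.
\end{itemize}
The $i$-th tiles are the usual Wang tiles for a computation table of $\cM$, with horizontal tape and vertical time, in which halting configurations repeat. We admit only labels that obey the boundary conditions indicated by their $\mathit{low}$ and $\mathit{high}$ bits. The bottom row shows the initial configuration, with the head on the left, the symbol $1$ where $\mathit{act}_{i+1}=1$, and blanks elsewhere. The top row shows no non-halting state, and no head crosses the side borders.

A correctly labeled rectangle with $n$ active columns thus has at least $\max(n,t(n))$ points. If $t(n)<\infty$, the cube of side $n+t(n)+2$ has a correct labeling in which the point $x$ has $\mathit{act}_i=1$ exactly if $x_i\le n$.

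\emph{The automaton.} A nondeterministic finite automaton walks on labeled points. It stores an axis $i$ in its state and moves in the perpendicular plane as follows, recognizing borders by the $\mathit{low}$ and $\mathit{high}$ bits.
\begin{enumerate}
\item Go left to the border, and then down to the border.
\item Traverse the current row from left to right. At each point not on the top or right border, make the detour right, up, left, down. Then return to the left border. Unless this is the top row, go up and repeat this instruction.
\item Go down any number of steps, then right any number of steps, and stop.
\end{enumerate}

\emph{Types.} A \emph{color} is an element of $\mathbb Z_{16}^3$. Moving along an axis changes the color by the corresponding unit vector. A \emph{step} records a direction, the colors and labels of the points left and entered, and the new state of the automaton. The two labels must be compatible.

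A \emph{port} for a color and a label is a step that leaves or enters a point with that color and label. There are two kinds of \emph{jobs}.
\begin{itemize}
\item A \emph{pass} consists of an entering and a leaving port that the automaton may use consecutively.
\item A \emph{claim} consists of three ports, one for each stored axis. Each is a leaving step with which a run may start, or an entering step with which it may stop. All three $\mathit{act}$ bits must be $1$.
\end{itemize}
A \emph{node type} consists of a color, a label, and a set of jobs for them with pairwise distinct ports. A \emph{token type} is a step. Number all types from $1$, and let $b\ge16$ be at least their number. A set of size $b^3+j$ is a node or token of type $j$.

Two such sets are \emph{$k$-close} if they share at least $b^3-kb^2$ elements. Since they have at most $b^3+b^2$ elements:
\begin{equation}\label{eq:close}
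\text{if $e,e'$ are $k$-close and $e',e''$ are $k'$-close, then $e,e''$ are $(k+k'+1)$-close.}
\end{equation}
A token \emph{fits} a port of a node if its type is that step and it is $1$-close to the node. Distinct nodes are \emph{twins} if they have the same color and are $15$-close.

\emph{Patterns.} We use all families of the following two kinds, up to renaming.
\begin{itemize}
\item One node, with a fitting token for some of its ports. The bonus is the number of its jobs that are \emph{done}, meaning that all their ports have tokens.
\item At most $2+2^{b^3+b+1}$ nodes, each with a twin among the others. The bonus is their total number of jobs.
\end{itemize}
Taking a copy preserves sizes and does not shrink intersections. So the copies in $E$ are exactly the subfamilies of these kinds. Let $\Gamma$ be given by Lemma~\ref{lem:pack}, with width bound $b^3+b$.

For part 1, we must compute $\beta^*(E)$ for an arbitrary $E$ with at most $N$ members. Call a node \emph{single} if it has no twin in $E$.

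\begin{fact}\label{fact:twins}
$\beta^*(E)$ is the number of jobs at non-single nodes, plus the largest number of jobs at single nodes that can be done using each token at most once.
\end{fact}

\begin{proof}
This sum is an upper bound, because single nodes occur only in copies of the first kind. To attain it, take a maximal matching in the twin graph, and attach every unmatched non-single node to a matched twin. Two twins of a node $e$ that have the same intersection with $e$ are twins of each other. Unmatched nodes are not twins of each other, so at most $2^{|e|}$ are attached to $e$. This partitions the non-single nodes into copies of the second kind, and uses no token.
\end{proof}

From now on we consider only single nodes. Call $e'$ a \emph{successor} of $e$ along $i$ if they are $3$-close, the color of $e'$ is that of $e$ plus the $i$-th unit vector, and their labels are compatible along $i$. By~\eqref{eq:close}, successors and predecessors are unique. Moreover, a detour right, up, left, down returns to its start, since its ends have the same color and are $15$-close.

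Likewise, a token fits at most one leaving and one entering port. If it fits both, call these ports \emph{joined}. Their nodes are then successor and predecessor, so a port is joined to at most one other. Consider the graph on the ports whose edges are the joined pairs and the passes. Its components, the \emph{strands}, are paths or cycles, and each token fits ports of at most one strand. A \emph{wire} is a strand that connects two distinct ports of claims. It spells out a complete run of the automaton for some axis.

\begin{fact}\label{fact:sheet}
The nodes visited by a wire form a correctly labeled rectangle, its \emph{sheet}, which is closed under horizontal and vertical successors and predecessors.
\end{fact}

\begin{proof}
Let $v(x,y)$ be the node reached from the corner found in instruction~1 by $y$ steps up and then $x$ steps right. The detours show, by induction on $x$, that $v(x,y+1)$ is the vertical successor of $v(x,y)$. Horizontal border bits are preserved by vertical steps, and conversely. So all rows have the same length, and the border bits prevent any step out of the rectangle. The nodes $v(x,y)$ are distinct, since $x$ and $y$ are their distances from the left and bottom borders. As the rectangle is closed, it contains the whole run.
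\end{proof}

Two sheets for the same axis are therefore equal or disjoint. Each sheet belongs to $O(1)$ wires, since a node has boundedly many ports. On a sheet for axis $i$, the bit $\mathit{act}_i$ is constant, and it is $1$ because the sheet contains a claim. Let $G_E$ be the multigraph whose vertices are the claims and whose edges are the wires.

\begin{fact}\label{fact:small}
A component of $G_E$ with a vertex of degree three has $O(\nu(N))$ edges.
\end{fact}

\begin{proof}
Two intersecting sheets for different axes share a full line along the third axis. It follows that if a sheet meets one sheet for each of the other two axes, then these two meet as well: one contains a row of the first sheet, and the other contains a column.

Let $S_0,S_1,S_2$ be the sheets at the vertex of degree three. We show that every sheet of the component, say for axis $i$, meets both $S_j$ with $j\ne i$. This is true of $S_0,S_1,S_2$. Suppose that it holds for a sheet $S$ for axis $i$, and let $S'$ be the sheet of an adjacent wire. Then $S'$ meets $S$ and has an axis $j\ne i$. Let $l$ be the third axis. As $S$ meets $S'$ and $S_l$, these two meet. As $S_l$ meets $S'$ and $S_i$, these two meet as well.

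So every sheet of the component for axis $j$ contains an active column of $S_{j-1}$. There are at most $\nu(N)$ such columns, since $S_{j-1}$ has at most $N$ nodes. Distinct sheets for axis $j$ contain distinct columns.
\end{proof}

Once we decide which claims are to be done, the strands are independent. For each strand, and each choice of which of its at most two claim ports must get a token, bipartite matching computes the largest number of passes that can be done. Compared with the choice of no claim port, a choice is either infeasible or loses at most two passes.

Up to a known additive term, we must therefore maximize a sum of functions attached to the vertices and edges of $G_E$. There is one Boolean variable per vertex, and the values are bounded integers or $-\infty$. Components of maximum degree at most two are solved by dynamic programming. By Fact~\ref{fact:small}, each other component is solved with $\mathsf{SAT}$ queries of length polynomial in $\nu(N)$. This proves part~1.

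For part 2, let $G$ have at most $n$ vertices, and let $\alpha(G)$ be its independence number. Take the labeled cube of side $n+t(n)+2$, and color its points by their coordinates modulo $16$. For each $i$, give distinct numbers in $[n]$ to the edges of the $i$-th matching and to the vertices that it misses. Every vertex $v$ thus gets a point $p(v)\in[n]^3$. These points are distinct because $G$ is simple.

For an edge $vv'$ of the $i$-th matching, take a shortest run for axis $i$ from $p(v)$ to $p(v')$. For a vertex $v$ missed by this matching, take only the first step of a run from $p(v)$. No run repeats a step at the same point, and different runs for one axis lie in different planes.

Let $E$ contain a node for each point of the cube and a token for each step taken. A node has a pass for any two consecutive steps of a run that meet there. The node at $p(v)$ also has a claim, formed by the three first or last steps belonging to $v$. The node at $x$, and each token for a step leaving $x$, is the box $x+[b]^3$ padded with fresh elements to the size of its type. The padding makes $E$ an antichain.

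Boxes whose origins differ by at least $c\le b$ in some coordinate share at most $b^3-cb^2$ elements. Hence there are no twins, and each token fits exactly the intended ports. Doing the claims of a vertex set $I$ loses exactly one pass for each edge inside $I$. The maximum of $|I|$ minus the number of these edges is $\alpha(G)$. So $\beta^*(E)$ is $\alpha(G)$ plus the number of passes.

By Fact~\ref{fact:twins} and Lemma~\ref{lem:pack}, the formula consisting of $C$ variable-disjoint copies of $E$ has optimum $K\|E\|-\beta^*(E)$. This is a known number minus $\alpha(G)$.
\end{proof}

\begin{theorem}\label{thm:intermediate}
Assume $\PT\ne\NP$.
\begin{enumerate}
\item There is a monotone language $\Gamma$ such that $\MEE\Gamma$ is in $\NP\setminus\PT$ and is not \NP-hard, even under Turing reductions.
\item Given a monotone language $\Gamma$, it is undecidable whether $\MEE\Gamma$ is in \PT, even under the promise that it is in \PT\ or \NP-complete.
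\end{enumerate}
\end{theorem}

\begin{proof}
We use the padding proof of Ladner's theorem~\cite{Lad75}, as given in~\cite[Theorem~3.3]{AB09}. If $\PT\ne\NP$, it provides a function $H(n)\to\infty$, computable in time polynomial in $n$, with the following property. The language $\mathsf{SAT}_H$, in which satisfiable formulas of length $n$ are padded with $n^{H(n)}$ symbols, is not in \PT.

Fix $c$ such that formulas of length $n\geq2$ reduce to instances of $\mathsf{IS}$ with at most $n^c$ vertices. On input $1^m$, let $\cM$ compute $n=\lceil m^{1/c}\rceil$ and count to $n^{H(n)}$. Take $\Gamma$ from Proposition~\ref{prop:machine}. It is Schaefer, so $\MEE\Gamma\in\NP$. As $t(n^c)$ is polynomial in $n+n^{H(n)}$, the language $\mathsf{SAT}_H$ reduces to $\MEE\Gamma$. So $\MEE\Gamma\notin\PT$.

On the other hand, $\nu(N)=N^{o(1)}$. If $\MEE\Gamma$ were \NP-hard, then $\mathsf{SAT}$ on long inputs of length $N$ could be decided in time $N^a$, for a constant $a$, with $\mathsf{SAT}$ queries of length at most $\sqrt N$. Answering these recursively takes time $O(N^{a+a/2+a/4+\cdots})$ on each of $O(\log\log N)$ levels. This gives $\PT=\NP$.

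For part 2, let $\cM$ erase its input and then simulate a given machine on the empty tape. If that machine halts, then $t(n)=O(n)$, and $\MEE\Gamma$ is \NP-complete. Otherwise $\nu(N)=1$, and $\MEE\Gamma\in\PT$.
\end{proof}

\section{Classification Theorem}

We can now collect the results. The polynomial-time statement in the first case is due to Hemaspaandra and Schnoor~\cite{HS11}. Apart from the upper bounds noted in Section~2, the rest follows from Theorems~\ref{thm:horn}, \ref{thm:sigma} and~\ref{thm:intermediate}, and from exchanging $0$ and $1$.

\begin{theorem}
Let $\Gamma$ be any constraint language.
\begin{enumerate}
\item If $\Gamma$ is affine, bijunctive, IHSB$+$ or IHSB$-$, then $\MEE\Gamma$ is in \NP, and it is in \PT\ when $\Gamma$ is irreducible. If $\PT\ne\NP$, this case contains \NP-intermediate problems, and its polynomial-time languages form an undecidable set.
\item If $\Gamma$ is any other Schaefer language, then $\MEE\Gamma$ is \NP-complete.
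\item If $\Gamma$ is not Schaefer, then $\MEE\Gamma$ is \Sig-complete.
\end{enumerate}
\end{theorem}

In particular, every irreducible language leads to a problem that is in \PT, \NP-complete or \Sig-complete. Every language, irreducible or not, leads to a problem that is in \NP\ or \Sig-complete.

\section{Conclusion and Open Questions}

We have determined the complexity of minimization for all non-Schaefer languages and completed the classification of irreducible languages. We have also shown that, unless $\PT=\NP$, no such trichotomy holds for all languages.

Our intermediate problems use long positive clauses. It remains open whether reducible affine or bijunctive languages admit a dichotomy. It would also be interesting to know whether the dichotomy between \NP\ and \Sig-completeness extends to larger finite domains, since our construction of cells relies on the Boolean domain.

\end{document}
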